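\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\G}{\mathcal{G}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\indep}{\mathrel{\perp\!\!\!\perp}}
\DeclareMathOperator{\pa}{pa}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\ant}{ant}
\DeclareMathOperator{\bd}{bd}
\DeclareMathOperator{\nb}{nb}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[lem]{Definition}
\newtheorem{rmk}[lem]{Remark}
\newtheorem{exm}[lem]{Example}

\title{Smooth and singular mixed graph models for discrete data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
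Mixed graphs have directed, undirected and bidirected edges, and may contain cycles. We determine exactly which of them define smooth models for discrete data under the global Markov property. If certain boundary sets are complete, the model is a curved exponential family of explicit dimension; otherwise it is singular at a product distribution. The criterion does not depend on the state spaces. It is satisfied by every chain mixed graph, a class that contains the acyclic directed mixed graphs and represents the independence structure of all margins of LWF chain graphs. For this class we also construct a variation independent parameterization, so the model is diffeomorphic to Euclidean space. The same holds for nested Markov models. Finally, we give a necessary and sufficient condition for an AMP chain graph model to be smooth.
\end{abstract}

\section{Introduction}

A \emph{mixed graph} $\G$ has a finite vertex set $V$ and edges of three kinds: directed ($\to$), undirected ($-$) and bidirected ($\leftrightarrow$). Loops are excluded, but two vertices may be joined by several edges. A \emph{semi-directed cycle} is a closed walk made of undirected edges and at least one directed edge, with all its directed edges pointing the same way. A mixed graph with no such cycle is a \emph{chain mixed graph} (CMG). A CMG without undirected edges is an \emph{acyclic directed mixed graph} (ADMG), and a CMG without bidirected edges is a \emph{chain graph}.

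One separation criterion attaches a conditional independence model to every mixed graph [Lauritzen and Sadeghi (2018)]. It reduces to m-separation for ADMGs and summary graphs, to the Lauritzen--Wermuth--Frydenberg (LWF) property for chain graphs, and to d-separation for directed graphs with or without cycles.

The usual likelihood asymptotics require a model to be smooth, and for discrete variables this can fail. Evans and Richardson (2014) proved that every discrete ADMG model is a curved exponential family, and noted that the result extends to summary graphs. They later proved the same for nested Markov models, which impose further constraints beyond conditional independence [Evans and Richardson (2019)]. LWF chain graph models are also smooth [Lauritzen (1996)]. Sadeghi (2016) introduced CMGs to describe the margins of LWF chain graphs, but left their parameterization open. Meek and Sadeghi (2026) study arbitrary mixed graphs and characterize those that are Markov equivalent to a CMG. To our knowledge, smoothness has not been settled for either of these classes. Under the alternative (AMP) Markov property for chain graphs, Drton (2009) found a singular model, and Nicolussi and Colombi (2017) found a smooth subclass.

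Even for ADMGs, the known parameters are generally variation dependent. Those of Evans and Richardson (2014) range over a region cut out by polynomial inequalities. The marginal log-linear parameters of Evans and Richardson (2013) are variation independent only when no head has more than two vertices, and that paper gives a graph with no variation independent marginal log-linear parameterization. The nested parameters have the same drawback [Shpitser et al.\ (2013)].

This paper gives a necessary and sufficient condition for the discrete model of an arbitrary mixed graph to be smooth (Theorem~\ref{thm:main}). Every CMG satisfies it. The simplest graph that does not is
\[
1\to 3\rightleftarrows 4\leftarrow 2,
\]
for which $X_1\indep X_2$ and $X_1\indep X_2\mid X_3,X_4$. Here the two parents of the feedback loop are not adjacent in the moral graph, and we show that every singular mixed graph model has a defect of this kind. We then prove that the model of any CMG, and the nested model of any ADMG, has a smooth parameterization whose range is all of $\R^d$ (Theorems~\ref{thm:vi} and~\ref{thm:nested}). Lastly, every AMP chain graph model is either singular or diffeomorphic to $\R^d$, and a graphical condition decides which (Theorem~\ref{thm:amp}).

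Section~\ref{sec:graphs} contains the graphical definitions. Section~\ref{sec:inter} introduces interaction parameters and a test for singularity that applies to any conditional independence model. The classification is proved in Section~\ref{sec:smooth}, and variation independence in Section~\ref{sec:vi}. Section~\ref{sec:amp} treats AMP chain graphs, and Section~\ref{sec:disc} lists what remains open. Two technical proofs are deferred to the Appendix.

\section{Graphical definitions and Markov properties}\label{sec:graphs}

We write $\G_A$ for the subgraph induced by $A\subseteq V$, and $\pa(A)$ and $\ch(A)$ for the sets of parents and children of vertices in $A$. A vertex $w$ is \emph{anterior} to $v$ if $w=v$, or if some walk from $w$ to $v$ uses only undirected edges and directed edges pointing towards $v$. Let $\ant(S)$ be the set of vertices anterior to some member of $S$. A set $A$ is \emph{anterior} if $\ant(A)=A$.

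The classes of mutually anterior vertices are the \emph{blocks} of $\G$, and every anterior set is a union of blocks. In a CMG, the blocks are the components formed by the undirected edges, and no directed edge lies inside a block. A block $\tau$ is \emph{terminal} in an anterior set $A\supseteq\tau$ if no directed edge leads from $\tau$ to $A\setminus\tau$. In that case $A\setminus\tau$ is anterior. If $S\subseteq A$ meets every terminal block of $A$, then $\ant(S)=A$.

Each vertex $v$ carries a random variable $X_v$ with values in a finite set $\X_v$, where $|\X_v|\ge2$. Let $\Delta$ be the set of strictly positive distributions on $\X_V=\prod_v\X_v$. The margin of $P\in\Delta$ on $A$ is denoted $P_A$.

A \emph{section} of a walk is a maximal subwalk with only undirected edges, and it may be a single vertex. A section is a \emph{collider} if the walk has an edge on each side of it and both edges have an arrowhead at the section. All other sections, including the first and last, are \emph{non-colliders}.

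\begin{dfn}
A walk is \emph{connecting} given $C$ if all its collider sections meet $C$ and all its non-collider sections avoid $C$. For disjoint sets $Y,Z,C$, we say that $C$ \emph{separates} $Y$ from $Z$ if no walk from $Y$ to $Z$ is connecting given $C$. The \emph{model} $\PP_\G$ consists of those $P\in\Delta$ for which $X_Y\indep X_Z\mid X_C$ whenever $C$ separates $Y$ from $Z$. Two graphs with the same separations are \emph{Markov equivalent}.
\end{dfn}

Let $A$ be anterior. A \emph{district} of $\G_A$ is a connected component of the graph left when the directed edges of $\G_A$ are deleted. For a district $D$, put
\[
K_A(D)=\{w\in A:\ w\to v\text{ or }w\leftrightarrow v\text{ for some }v\in D\}.
\]

\begin{dfn}
The \emph{augmented graph} $H_A$ is the undirected graph on $A$ in which two distinct vertices are adjacent if they are adjacent in $\G$, or if both belong to $K_A(D)$ for some district $D$ of $\G_A$.
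\end{dfn}

If $B\subseteq A$ are anterior, then $H_B$ is a subgraph of $H_A$. We refer to this as \emph{monotonicity}. The next lemma is the moralization criterion, familiar from chain graphs [Frydenberg (1990)] and ADMGs [Richardson (2003)]. A proof that allows cycles is in the Appendix.

\begin{lem}\label{lem:moral}
Let $Y,Z,C$ be disjoint and $A=\ant(Y\cup Z\cup C)$. Then $C$ separates $Y$ from $Z$ in $\G$ if and only if every path from $Y$ to $Z$ in $H_A$ meets $C$.
\end{lem}

A set is \emph{complete} in an undirected graph if its vertices are pairwise adjacent. The \emph{boundary} of a set consists of the vertices outside it that have a neighbour in it. We write $\bd_A(\tau)$ for the boundary of $\tau$ in $H_A$.

\begin{dfn}
A mixed graph \emph{has complete boundaries} if $\bd_A(\tau)$ is complete in $H_A$ for every anterior set $A$ and every block $\tau$ terminal in $A$.
\end{dfn}

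\begin{dfn}\label{dfn:free}
A nonempty set $S\subseteq V$ is \emph{free} if it is complete in $H_{\ant(S)}$.
\end{dfn}

By monotonicity, a free set is complete in every $H_A$ that contains it. The endpoints of any edge of $\G$ form a free set.

\begin{lem}\label{lem:entry}
Let $\tau$ be terminal in $A$ and let $a\in\bd_A(\tau)$. Then $a\in K_A(D)$ for some district $D$ that meets $\tau$. Moreover, some free set $S\subseteq A$ contains $a$ and has exactly one vertex in $\tau$.
\end{lem}

\begin{proof}
Let $t\in\tau$ be adjacent to $a$ in $H_A$. Suppose first that they are adjacent in $\G$. Since $\tau$ is a terminal block, the edge is $a\to t$ or $a\leftrightarrow t$, and we take $D$ to be the district of $t$. Otherwise $a,t\in K_A(D)$ for some $D$. Then either $t\in D$, or $t$ has a child in $D$, and this child lies in $\tau$. This proves the first claim.

Choose an edge from $a$ with an arrowhead at some $v\in D$. If $v\in\tau$, take $S=\{a,v\}$. Otherwise follow a path of undirected and bidirected edges from $v$ until it first reaches $\tau$. Its last edge is bidirected, because undirected edges do not leave a block. Let $S$ consist of $a$ and the endpoints of the bidirected edges on this path, so that $|S\cap\tau|=1$. Every vertex of the path is in $S$ or is joined to $S$ by undirected edges. Hence the path lies in one district $D'$ of $\G_{\ant(S)}$. Now $S\subseteq K_{\ant(S)}(D')$, so $S$ is free.
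\end{proof}

\begin{cor}\label{cor:cmg}
Every CMG has complete boundaries.
\end{cor}

\begin{proof}
Each block $\tau$ is connected by undirected edges, so it lies in a single district $D$. If $\tau$ is terminal in $A$, then Lemma~\ref{lem:entry} gives $\bd_A(\tau)\subseteq K_A(D)$, which is complete.
\end{proof}

\begin{exm}\label{exm:cmg}
The CMG $1\to2-3\leftrightarrow4$ has blocks $\{1\}$, $\{2,3\}$ and $\{4\}$. The pairs that are nonadjacent in some augmented graph are $\{1,4\}$ in $H_{\{1,4\}}$, $\{1,3\}$ in $H_{\{1,2,3\}}$, and $\{2,4\}$ in $H_V$. The free sets are the four singletons, the three edges and $\{1,3,4\}$.
\end{exm}

\begin{exm}
Take a directed cycle and two further vertices $a,b$, each with a single child, which lies on the cycle. The boundary of the cycle is $\{a,b\}$. The graph has complete boundaries if the two children coincide, and does not if they differ. In the second case, adding any edge between $a$ and $b$ restores the property.
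\end{exm}

\section{Interactions and singularities}\label{sec:inter}

A subset of $\Delta$ is \emph{smooth}, or a \emph{curved exponential family}, if it is a $C^\infty$ embedded submanifold. It is \emph{singular} at one of its points if it is not even a $C^1$ embedded submanifold in any neighbourhood of that point.

Fix a product distribution $\nu=\prod_v\nu_v\in\Delta$ together with functions $\xi_v:\X_v\to\{-1,1\}$ of mean zero under $\nu$. Such a choice always exists, and $\nu$ can be uniform if every $|\X_v|$ is even. The signs $\xi_v$ are used only to exhibit singularities.

Let $U_S$ be the space of functions of $x_S$ that have $\nu$-mean zero in each coordinate of $S$ separately. Thus $U_\varnothing$ consists of the constants, and $\dim U_S=\prod_{v\in S}(|\X_v|-1)$. The functions of $x_A$ form the orthogonal sum $\bigoplus_{S\subseteq A}U_S$ in $L^2(\nu)$. The \emph{marginal log-linear parameters} $\lambda^A_S(P)\in U_S$ are defined by
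\[
\log (P_A/\nu_A)=\sum_{S\subseteq A}\lambda_S^A(P).
\]
For distinct $a,b\in A$, we have $X_a\indep X_b\mid X_{A\setminus\{a,b\}}$ if and only if $\lambda^A_S=0$ whenever $\{a,b\}\subseteq S\subseteq A$.

For an undirected graph $H$, let $\LL(H)$ be the sum of the spaces $U_S$ with $S$ complete in $H$. A positive distribution is \emph{Markov} for $H$ if its logarithm lies in $\LL(H)$. By the Hammersley--Clifford theorem this is equivalent to each of the pairwise, local and global Markov properties for $H$ [Lauritzen (1996)]. Lemma~\ref{lem:moral} therefore gives
\begin{equation}\label{eq:model}
\PP_\G=\{P\in\Delta:\ P_A\text{ is Markov for }H_A\text{ for every anterior }A\}.
\end{equation}

We use two classical facts. The first is the mixed parameterization of an exponential family.

\begin{lem}[Barndorff-Nielsen (1978), Theorem 8.4]\label{lem:mixed}
Let $\LL\subseteq\R^{\X_V}$ be a linear space containing the constants. Let $m(P)$ be the functional $f\mapsto\E_Pf$ on $\LL$, and let $\theta(P)$ be the class of $\log(P/\nu)$ modulo $\LL$. Then $m(\Delta)$ is a relatively open convex set, and $(m,\theta)$ is a diffeomorphism from $\Delta$ onto $m(\Delta)\times(\R^{\X_V}/\LL)$.
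\end{lem}

In particular, given any positive distribution, exactly one distribution that is Markov for $H$ has the same margins on the complete sets of $H$. The second fact is collapsibility [Asmussen and Edwards (1983)].

\begin{lem}\label{lem:collapse}
Let $Q$ be Markov for an undirected graph $H$ on $A$, and let $C\subseteq A$ have complete boundary. Then $Q_{A\setminus C}$ is Markov for the subgraph of $H$ induced by $A\setminus C$.
\end{lem}

\begin{proof}
Write $\log Q=f+g$, where $f$ collects the terms that meet $C$. Then $\log Q_{A\setminus C}=g+\log\sum_{x_C}e^f$, and the last term depends only on the boundary of $C$.
\end{proof}

Now consider any list of statements of the form $X_a\indep X_b\mid X_{A\setminus\{a,b\}}$, and let $\mathcal M\subseteq\Delta$ be the model it defines. Say that the margin $A$ \emph{constrains} $S$ if the list contains such a statement with $\{a,b\}\subseteq S\subseteq A$. Call a nonempty set \emph{free} if no margin constrains it, and put
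\begin{equation}\label{eq:dim}
d=\sum_{S\text{ free}}\ \prod_{v\in S}(|\X_v|-1).
\end{equation}
For the list of pairwise statements in \eqref{eq:model}, this agrees with Definition~\ref{dfn:free}, by monotonicity.

It is known that using the same interaction in two margins gives a non-smooth \emph{parameterization} [Bergsma and Rudas (2002), Evans (2015)]. The \emph{model} may still be smooth, because the repeated constraints can be redundant. The next result says that they must be. Its proof examines the tangent space at a product distribution, as Evans (2018) does for latent variable models.

\begin{prop}\label{prop:test}
For each nonempty set $S$ that is not free, choose one margin $A(S)$ that constrains it, and let
\[
\mathcal N=\{P\in\Delta:\ \lambda_S^{A(S)}(P)=0\text{ for all such }S\}.
\]
If $\mathcal M$ is not singular at $\nu$, then $\mathcal M$ coincides with $\mathcal N$ near $\nu$ and has dimension $d$ there.
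\end{prop}

\begin{proof}
Let $\E_\nu f=0$, and let $f_S$ be the component of $f$ in $U_S$. For $S\subseteq A$ we have $\lambda_S^A(\nu(1+\varepsilon f))=\varepsilon f_S+O(\varepsilon^2)$. The equations defining $\mathcal N$ thus have independent differentials at $\nu$, and $\mathcal N$ is a $d$-dimensional manifold near $\nu$. Clearly $\mathcal M\subseteq\mathcal N$.

Let $S$ be free, $f\in U_S$, and $P=\nu(1+\varepsilon f)$ with $\varepsilon$ small. Consider a listed statement, given by $a,b,A$. If $S\not\subseteq A$, then $P_A=\nu_A$. If $S\subseteq A$, then $S$ omits $a$ or $b$, and the omitted variable is independent of all the others. In both cases the statement holds, so $P\in\mathcal M$.

If $\mathcal M$ is a $C^1$ submanifold near $\nu$, its tangent space therefore contains $\nu U_S$ for every free $S$, and has dimension at least $d$. By the inverse function theorem, $\mathcal M$ contains a neighbourhood of $\nu$ in $\mathcal N$.
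\end{proof}

We apply the test to the following distributions. Put $\chi_S=\prod_{v\in S}\xi_v\in U_S$, so that $\chi_S\chi_T=\chi_{S\triangle T}$. Given finitely many sets $S_i$, write $S_I$ for the symmetric difference of those with $i\in I$. Suppose that $S_I\ne\varnothing$ whenever $I\ne\varnothing$. For $0<\varepsilon<1$ define
\begin{equation}\label{eq:Q}
Q=\nu\prod_i(1+\varepsilon\chi_{S_i}),\qquad\text{so that}\qquad
\frac{Q_B}{\nu_B}=\sum_{I:\,S_I\subseteq B}\varepsilon^{|I|}\chi_{S_I}.
\end{equation}
Then $Q\in\Delta$, and $Q\to\nu$ as $\varepsilon\to0$. Note that for $0<|c|<1$, the function $\log(1+c\chi_S)$ is a constant plus a nonzero multiple of $\chi_S$.

\section{Model smoothness}\label{sec:smooth}

For a mixed graph $\G$, we assign each interaction to the smallest anterior set containing it, and write $\lambda_S=\lambda_S^{\ant(S)}$. These parameters are hierarchical and complete in the sense of Bergsma and Rudas (2002), and the next lemma is an instance of their Theorem 2. Rudas, Bergsma and N\'emeth (2010) and Evans and Richardson (2013) use such parameters for other conditional independence models.

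\begin{lem}\label{lem:chart}
For each anterior $A$, the map $P_A\mapsto(\lambda_S:\varnothing\ne S\subseteq A)$ is a diffeomorphism from the positive distributions on $\X_A$ onto an open set.
\end{lem}

\begin{proof}
We use induction on $|A|$. Apply Lemma~\ref{lem:mixed} on $\X_A$, with $\LL$ the sum of the $U_S$ for which $\ant(S)\ne A$. Then $\theta(P_A)$ consists of the $\lambda_S$ with $\ant(S)=A$. The value $m(P_A)$ can be read from the margins on proper anterior subsets of $A$, and by induction these are smooth functions of the other parameters. The map thus has a smooth left inverse. It is an injective immersion between manifolds of equal dimension, which proves the claim.
\end{proof}

We can now state the main result.

\begin{thm}\label{thm:main}
Let $\G$ be any mixed graph, with any finite state spaces satisfying $|\X_v|\ge2$.
\begin{enumerate}
\item[(i)] If $\G$ has complete boundaries, then
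\[
\PP_\G=\{P\in\Delta:\ \lambda_S(P)=0\text{ for every nonempty $S$ that is not free}\}.
\]
This is a curved exponential family of the dimension $d$ in \eqref{eq:dim}, and $(\lambda_S:S\text{ free})$ maps it diffeomorphically onto an open subset of $\R^d$.
\item[(ii)] If $\G$ does not have complete boundaries, then $\PP_\G$ is singular at $\nu$.
\end{enumerate}
\end{thm}

\begin{proof}[Proof of (i)]
By Lemma~\ref{lem:chart} it suffices to prove the displayed equality. The inclusion $\subseteq$ follows from \eqref{eq:model}. Let $P$ belong to the right-hand side. We show by induction on $|A|$ that $P_A$ is Markov for $H_A$ for every anterior $A$.

Let $Q$ be the distribution on $\X_A$ that is Markov for $H_A$ and agrees with $P$ on the complete sets of $H_A$. Take any terminal block $\tau$ of $A$. Put $B=A\setminus\tau$, and let $H'$ be the subgraph of $H_A$ induced by $B$. Since $\bd_A(\tau)$ is complete, Lemma~\ref{lem:collapse} shows that $Q_B$ is Markov for $H'$. By induction $P_B$ is Markov for $H_B$, and hence for $H'$ by monotonicity. The two distributions agree on the complete sets of $H'$, so $Q_B=P_B$.

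Now expand $f=\log(P_A/Q)$ into its components $f_S\in U_S$. If $S$ is complete in $H_A$, then $P$ and $Q$ have the same margin on $S$. This is also true if $\ant(S)\ne A$, since $S$ then misses some terminal block. Any other $S$ has $\ant(S)=A$ and is not free, so $\lambda_S^A(P)=\lambda_S^A(Q)=0$ and $f_S=0$. Hence $\E_Pf=\E_Qf$, that is,
\[
\sum_{x_A}\bigl(P_A(x_A)-Q(x_A)\bigr)\log\frac{P_A(x_A)}{Q(x_A)}=0.
\]
Each term is nonnegative and vanishes only if $P_A(x_A)=Q(x_A)$. So $P_A=Q$.
\end{proof}

\begin{proof}[Proof of (ii)]
Choose an anterior set $A$, a terminal block $\tau$ of $A$, and distinct $a,b\in\bd_A(\tau)$ that are not adjacent in $H_A$. Lemma~\ref{lem:entry} gives free subsets of $A$ that contain $a$ and $b$ respectively, each with one vertex in $\tau$. Join these two vertices by a path $t_0,\dots,t_k$ in $\G_\tau$, where $k\ge0$ and the edges may be of any type. Call the two free sets $S_0$ and $S_{k+1}$, so that
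\[
a\in S_0,\qquad b\in S_{k+1},\qquad S_0\cap\tau=\{t_0\},\qquad S_{k+1}\cap\tau=\{t_k\}.
\]
For $1\le i\le k$ put $S_i=\{t_{i-1},t_i\}$.

All the $S_i$ are free, hence complete in $H_A$. Consequently $a$ lies only in $S_0$, and $b$ only in $S_{k+1}$. Each $t_j$ lies in exactly the two sets $S_j$ and $S_{j+1}$. So $S_I$ misses $\tau$ only when $I$ is empty or $I=\{0,\dots,k+1\}$. Define
\[
L=S_0\triangle\cdots\triangle S_{k+1}\subseteq A\setminus\tau,\qquad L'=S_0\triangle S_{k+1}\subseteq A.
\]
Both sets contain $a$ and $b$, so both are constrained by $A$. In particular $S_I\neq\varnothing$ for all $I\neq\varnothing$, and we may define $Q$ by \eqref{eq:Q}.

We claim that, for every anterior $B$, the only nonempty sets $S$ for which $\lambda^B_S(Q)$ can be nonzero are the $S_i$, $L$ and $L'$. The set $B$ either misses $\tau$ or contains it. If it misses $\tau$, then $Q_B/\nu_B$ equals $1$ or $1+\varepsilon^{k+2}\chi_L$, and the claim holds. If $\tau\subseteq B$, then
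\[
\frac{Q_B}{\nu_B}=\prod_{i=1}^k(1+\varepsilon\chi_{S_i})\cdot
\E_\nu\bigl[(1+\varepsilon\chi_{S_0})(1+\varepsilon\chi_{S_{k+1}})\bigm| x_B\bigr].
\]
If two of the sets $S_0,S_{k+1},L'$ lie in $B$, then all three do, and the conditional expectation leaves its argument unchanged. Otherwise it equals $1$ or $1+c\chi_T$, where $T$ is one of these three sets. Taking logarithms proves the claim.

In Proposition~\ref{prop:test}, choose $A(L)=A(L')=A$, and choose the other margins arbitrarily. Every $S_i$ lies in $A$, so $\log(Q_A/\nu_A)$ is a combination of $1$ and the $\chi_{S_i}$. Thus $\lambda_L^A(Q)=\lambda^A_{L'}(Q)=0$. Together with the claim, this shows that $Q\in\mathcal N$.

On the other hand, $Q_{A\setminus\tau}/\nu_{A\setminus\tau}=1+\varepsilon^{k+2}\chi_L$, so $\lambda_L^{A\setminus\tau}(Q)\ne0$. By monotonicity, $a$ and $b$ are not adjacent in $H_{A\setminus\tau}$, so $Q\notin\PP_\G$. Letting $\varepsilon\to0$, we see that $\PP_\G$ and $\mathcal N$ differ in every neighbourhood of $\nu$. Hence $\PP_\G$ is singular there.
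\end{proof}

\begin{rmk}
By Corollary~\ref{cor:cmg}, every CMG model is smooth. The binary model in Example~\ref{exm:cmg} has dimension $8$. In an ADMG, the free sets are the unions of a head with a subset of its tail, which are the parametrizing sets of Hu and Evans (2020). For binary variables, \eqref{eq:dim} then becomes $\sum_H2^{|\operatorname{tail}(H)|}$, the dimension in Theorem 6.5 of Evans and Richardson (2014).
\end{rmk}

The criterion simplifies when there are no bidirected edges. This case includes the directed cyclic graphs of Spirtes (1995).

\begin{cor}\label{cor:cyclic}
For a mixed graph without bidirected edges, the following are equivalent:
\begin{enumerate}
\item[(i)] $\PP_\G$ is smooth;
\item[(ii)] for every block $\tau$, the set $\pa(\tau)\setminus\tau$ is complete in $H_{\ant(\tau)}$;
\item[(iii)] $\G$ is Markov equivalent to a chain graph.
\end{enumerate}
\end{cor}

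\begin{proof}
Each district $D$ lies within a block, and $K_A(D)=\pa(D)$. So $\bd_A(\tau)=\pa(\tau)\setminus\tau$ whenever $\tau$ is terminal in $A$. Monotonicity and Theorem~\ref{thm:main} show that (i) and (ii) are equivalent. Corollary~\ref{cor:cmg} shows that (iii) implies (i).

Assume (ii), and let $E_\tau$ be the set of edges of $H_{\ant(\tau)}$ that meet $\tau$. Form a chain graph $\G'$ from all the sets $E_\tau$, leaving the edges inside $\tau$ undirected and directing the others into $\tau$. It has the same blocks, anterior sets and sets $\pa(\tau)\setminus\tau$ as $\G$. For both graphs, $H_A$ is the union, over the blocks $\tau\subseteq A$, of $E_\tau$ and the complete graph on $\pa(\tau)\setminus\tau$. By Lemma~\ref{lem:moral} the two graphs are Markov equivalent.
\end{proof}

\section{Variation independence}\label{sec:vi}

The parameters in Theorem~\ref{thm:main} need not fill $\R^d$, because overlapping margins must be compatible. We remove this restriction one block at a time. Once suitable margins are fixed, the remaining constraints turn out to be linear. A related linearity underlies the ADMG fitting algorithm of Evans and Richardson (2010).

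\begin{lem}\label{lem:fibre}
Let $\mathcal M\subseteq\Delta$ be a smooth submanifold of dimension $k+l$. Let $\pi:\mathcal M\to\R^k$ and $s:\R^k\to\mathcal M$ be smooth maps with $\pi\circ s$ the identity. Suppose that each fibre of $\pi$ is the intersection of $\Delta$ with an affine subspace. Then the kernels $T_\beta$ of $d\pi$ at $s(\beta)$ have a basis $e_1^\beta,\dots,e_l^\beta$ depending smoothly on $\beta$. For any such basis, the map $P\mapsto(\beta,\zeta)$ given by
\begin{equation}\label{eq:zeta}
\beta=\pi(P),\qquad \zeta_i=\sum_{x\in\X_V}e_i^\beta(x)\log\frac{P(x)}{s(\beta)(x)},
\end{equation}
is a diffeomorphism from $\mathcal M$ onto $\R^{k+l}$.
\end{lem}

\begin{proof}
Since $\pi\circ s$ is the identity, $\pi$ is a submersion at $s(\beta)$. The spaces $T_\beta$ therefore form a smooth vector bundle of rank $l$ over $\R^k$, and every such bundle is trivial. Near $s(\beta)$, the fibre is a manifold with tangent space $T_\beta$. As the fibre is affine, it equals $(s(\beta)+T_\beta)\cap\Delta$.

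Let $\LL$ be the Euclidean orthogonal complement of $T_\beta$, which contains the constants. The fibre is a level set of the map $m$ in Lemma~\ref{lem:mixed}, and $\zeta$ is an affine coordinate system for $\theta$. So $\zeta$ maps the fibre bijectively onto $\R^l$.

Writing $P=s(\beta)+\sum_jc_je_j^\beta$, we find
\[
\frac{\partial\zeta_i}{\partial c_j}=\sum_x\frac{e_i^\beta(x)\,e_j^\beta(x)}{P(x)},
\]
which is a positive definite matrix. By the implicit function theorem, $c$, and hence $P$, is a smooth function of $(\beta,\zeta)$.
\end{proof}

\begin{thm}\label{thm:vi}
For every CMG $\G$, and in particular every ADMG, the model $\PP_\G$ has a smooth, variation independent parameterization: there is a diffeomorphism $\Phi_\G:\PP_\G\to\R^d$.
\end{thm}

\begin{proof}
We use induction on the number of blocks, the empty graph being trivial. Let $\tau$ be terminal in $V$, and put $W=V\setminus\tau$ and $A_0=\ant(\tau)$. Let $\eta$ be the collection of the $\lambda_S$ for which $S\subseteq A_0$ is free and meets $\tau$. Each of these sets has $\ant(S)=A_0$. For $P\in\PP_\G$, the conditional distribution of $X_\tau$ given $X_{A_0\setminus\tau}$ is therefore
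\[
\kappa_\eta(x_\tau\mid x_{A_0\setminus\tau})=Z_\eta^{-1}\,\nu_\tau(x_\tau)\exp\Bigl(\sum_S\eta_S(x_S)\Bigr),
\]
where the normalizing constant $Z_\eta$ is a function of the variables in $\bd_{A_0}(\tau)$. Define
\[
\pi(P)=\bigl(\Phi_{\G_W}(P_W),\eta\bigr),\qquad s\bigl(\Phi_{\G_W}(P_W),\eta\bigr)=P_W\,\kappa_\eta .
\]
In the definition of $s$, both $P_W\in\PP_{\G_W}$ and $\eta$ are arbitrary, so its domain is a Euclidean space. We check the hypotheses of Lemma~\ref{lem:fibre}.

\emph{The map $s$ takes values in $\PP_\G$.} An anterior set $A$ either lies in $W$ or contains $A_0$. In the first case the margin of $P_W\kappa_\eta$ is $P_A$, which is Markov for $H_A$. In the second it is $P_{A\setminus\tau}\kappa_\eta$. The logarithm of each factor lies in $\LL(H_A)$, by monotonicity and because $\bd_{A_0}(\tau)$ is complete. So \eqref{eq:model} holds. Also $\pi\circ s$ is the identity, because $\log P_{A_0\setminus\tau}$ and $\log Z_\eta$ have no component that meets $\tau$.

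\emph{The fibres are affine.} Fixing $\pi(P)$ amounts to fixing the two margins $P_W$ and $P_{A_0}$. This is a linear condition on $P$, and it settles \eqref{eq:model} for all anterior subsets of $W$.

Let $A\supseteq A_0$ be anterior, let $D$ be the district of $\G_A$ containing $\tau$, and put $K=K_A(D)$. Write $\nb(v)$ for the neighbours of $v$ in $H_A$. Since $K$ is complete, every nonadjacent pair in $H_A$ has a member outside $K$. Hence $P_A$ is Markov for $H_A$ if and only if
\begin{equation}\label{eq:local}
P_A(x_A)=P(x_v\mid x_{\nb(v)})\,P_{A\setminus\{v\}}(x_{A\setminus\{v\}})\qquad\text{for all }v\in A\setminus K.
\end{equation}
Take $v\in A\setminus K$. If $v\in W$, then $\nb(v)\subseteq W$, because $\bd_A(\tau)\subseteq K$ by Lemma~\ref{lem:entry}. If $v\in\tau$, then $v$ has no bidirected edge in $\G_A$, and it has no children because $\tau$ is a terminal block of a CMG. So $v$ belongs to no set $K_A(D')$. Its neighbours are then its parents and its undirected neighbours in $\G$, which lie in $A_0$. In both cases $P(x_v\mid x_{\nb(v)})$ is determined by the fixed margins, and \eqref{eq:local} is linear in $P$.

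The model is smooth by Theorem~\ref{thm:main}, so Lemma~\ref{lem:fibre} applies.
\end{proof}

\begin{rmk}
The construction is explicit. In the coordinates of Theorem~\ref{thm:main}, a fibre of $\pi$ is obtained by fixing $\lambda_S$ for the free sets contained in $W$ or in $A_0$. The $e_i^\beta$ can therefore be taken to be the derivatives of $P$, at $s(\beta)$, with respect to the other free parameters. Each block thus contributes log-linear regression coefficients $\eta$ and the contrasts $\zeta$ in \eqref{eq:zeta}. The contrasts all vanish exactly when $X_\tau\indep X_{V\setminus A_0}\mid X_{A_0\setminus\tau}$. To invert $\Phi_\G$, one minimizes for each block the strictly convex function $\sum_xP\log(P/s(\beta))-\sum_i\zeta_ic_i$ of the fibre coordinates $c$.
\end{rmk}

The same method applies to the nested Markov model of an ADMG $\G$, whose definition we recall from Evans and Richardson (2019). A \emph{kernel for} $C\subseteq V$ is a positive conditional distribution $r(x_C\mid x_{\pa(C)\setminus C})$. It is \emph{nested} if $|C|\le1$, or if both of the following hold:
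\begin{enumerate}
\item[(N1)] if $\G_C$ has more than one district, then $r$ is a product of nested kernels $r_D$ for these districts;
\item[(N2)] for each proper subset $A\subset C$ that is anterior in $\G_C$, the margin of $r$ on $A$ is a nested kernel for $A$.
\end{enumerate}
The \emph{nested model} is the set of nested kernels for $V$. We use two results of that paper. First, the nested model is a curved exponential family. Second, for any topological ordering, the factor $r_D$ in (N1) is the product over $w\in D$ of the conditional distributions, under $r$, of $X_w$ given its predecessors.

\begin{lem}\label{lem:nested}
Let $v\in C$ have no children in $C$.
\begin{enumerate}
\item[(a)] If $r$ is a nested kernel for $C\setminus\{v\}$, then $r\nu_v$ is a nested kernel for $C$.
\item[(b)] If two nested kernels for $C$ have the same margin on $C\setminus\{v\}$, then every affine combination of them that is everywhere positive is nested.
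\end{enumerate}
\end{lem}

The proof is in the Appendix.

\begin{thm}\label{thm:nested}
The nested model of any ADMG is diffeomorphic to a Euclidean space.
\end{thm}

\begin{proof}
Let $v$ be childless and $W=V\setminus\{v\}$. By induction, we may identify the nested model of $\G_W$ with $\R^k$. Put $\pi(P)=P_W$ and $s(P_W)=P_W\nu_v$. These maps are well defined by (N2) and Lemma~\ref{lem:nested}(a). By part (b), each fibre is convex and contains every point of $\Delta$ on a line through two of its points. It is therefore the intersection of $\Delta$ with its affine hull, and Lemma~\ref{lem:fibre} applies.
\end{proof}

\section{The alternative Markov property}\label{sec:amp}

Let $\G$ be a chain graph, with its blocks ordered so that all directed edges point forwards. For a block $\tau$, let $\Pi$ be the union of the earlier blocks, and for $u\in\Pi$ put $\tau^{-u}=\tau\setminus\ch(u)$. The AMP model $\PP^{\rm AMP}_\G$ consists of those $P\in\Delta$ for which every conditional distribution $\kappa=P(x_\tau\mid x_\Pi)$ satisfies:
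\begin{enumerate}
\item[(A1)] $\kappa(\cdot\mid x_\Pi)$ is Markov for the undirected graph $\G_\tau$, for each $x_\Pi$;
\item[(A2)] for each $u\in\Pi$, the margin $\kappa(x_{\tau^{-u}}\mid x_\Pi)$ does not depend on $x_u$.
\end{enumerate}
Condition (A2) says that the margin of $\kappa$ on any $T\subseteq\tau$ depends only on $x_{\pa(T)}$. So this is the block-recursive property of Andersson, Madigan and Perlman (2001), called type II by Drton (2009).

By positivity, the model is defined by a list as in Section~\ref{sec:inter}. The list contains the nonadjacent pairs of $\tau$ in the margin $\Pi\cup\tau$, and the pairs $\{u,v\}$ with $v\in\tau^{-u}$ in the margin $\Pi\cup\tau^{-u}$. In this section, ``free'' and $d$ refer to this list. Thus, if $\tau$ is the last block that $S$ meets, then $S$ is free exactly when $S\cap\tau$ is complete and $S\setminus\tau\subseteq\pa(S\cap\tau)$.

The smoothness in part (i) below overlaps with the sufficient condition of Nicolussi and Colombi (2017). Our contribution is the converse, together with variation independence.

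\begin{thm}\label{thm:amp}
Let $\G$ be a chain graph.
\begin{enumerate}
\item[(i)] Suppose that, for every block $\tau$ and every $u\in\Pi$, each connected component of $\G_{\ch(u)\cap\tau}$ has complete boundary in $\G_\tau$. Then $\PP_\G^{\rm AMP}$ is smooth. The parameters $\lambda_S^{\Pi\cup\tau}$, where $S$ is free and $\tau$ is the last block it meets, map it diffeomorphically onto $\R^d$.
\item[(ii)] Otherwise $\PP_\G^{\rm AMP}$ is singular at $\nu$.
\end{enumerate}
\end{thm}

\begin{proof}
(i) The conditional distributions $\kappa$ of the different blocks form a product coordinate system on $\Delta$, so we can treat each block separately. Assume (A1). Applying Lemma~\ref{lem:collapse} to each component of $\G_{\ch(u)\cap\tau}$ in turn shows that $\kappa(x_{\tau^{-u}}\mid x_\Pi)$ is Markov for $\G_{\tau^{-u}}$. It is therefore determined by its margins on complete sets. Hence (A2) is equivalent to the following condition: for every complete $T\subseteq\tau$ and every $f\in U_T$, the expectation of $f$ under $\kappa(\cdot\mid x_\Pi)$ depends only on $x_{\pa(T)}$.

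Identify $\kappa$ with the distribution $R=\nu_\Pi\kappa$ on $\X_{\Pi\cup\tau}$. Let $\LL$ be the sum of the spaces $U_S$, $S\subseteq\Pi\cup\tau$, such that either $S\subseteq\Pi$, or $S\cap\tau$ is nonempty and complete and $S$ is not free. The condition just obtained, together with $R_\Pi=\nu_\Pi$, says that $\E_Rf=\E_\nu f$ for all $f\in\LL$. Condition (A1) says that $\lambda_S^{\Pi\cup\tau}(R)=0$ whenever $S\cap\tau$ is not complete.

In the coordinates of Lemma~\ref{lem:mixed}, we have thus fixed $m$ and set some components of $\theta$ to zero. The other components of $\theta$ are unrestricted, and they are the $\lambda_S^{\Pi\cup\tau}$ for the free sets $S\subseteq\Pi\cup\tau$ that meet $\tau$. These depend only on $\kappa$, so they have the same values for $R$ and for $P$.

(ii) Let a component $C$ of $\G_{\ch(u)\cap\tau}$ have nonadjacent boundary vertices $a,b$, which must lie in $\tau^{-u}$. Take a shortest path $a=t_0,t_1,\dots,t_k=b$ with interior in $C$. It is chordless and $k\ge2$. The sets
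\[
S_1=\{u,t_0,t_1\},\qquad S_i=\{t_{i-1},t_i\}\quad(2\le i\le k)
\]
are free. If $|I|\ge2$, then $S_I$ contains the nonadjacent vertices $t_{\min I-1}$ and $t_{\max I}$, so it is constrained by $\Pi\cup\tau$. Choose this margin for these sets in Proposition~\ref{prop:test}, and define $Q$ by \eqref{eq:Q}.

Since $\log(Q_{\Pi\cup\tau}/\nu_{\Pi\cup\tau})$ is a combination of $1$ and the $\chi_{S_i}$, the chosen parameters for these sets vanish at $Q$. The span of all the $\chi_{S_I}$ is an algebra of functions on a finite set, so it contains the logarithm of each of its positive members. Hence $\lambda_S^B(Q)=0$ in every margin $B$ if $S$ is not one of the $S_I$. It follows that $Q\in\mathcal N$.

However, the margin of $Q$ on $\Pi\cup\tau^{-u}$ has density $1+\varepsilon^k\chi_{\{u,a,b\}}$ with respect to $\nu$, which violates (A2). Letting $\varepsilon\to0$ and applying Proposition~\ref{prop:test} completes the proof.
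\end{proof}

\begin{exm}
Drton's (2009) singular example has edges $1\to3$ and $2-3-4$. The set $\ch(1)=\{3\}$ has boundary $\{2,4\}$, which is not complete. Adding the edge $1\to2$ makes the model smooth.
\end{exm}

\section{Discussion}\label{sec:disc}

Theorems~\ref{thm:main} and~\ref{thm:amp} decide smoothness for all mixed graphs and all AMP chain graphs. In both classes the answer is the same for every choice of state spaces, and a model that is regular at the single point $\nu$ is smooth everywhere.

Our results on global structure are slightly less complete. By Theorem~\ref{thm:vi} and Corollary~\ref{cor:cyclic}, a smooth mixed graph model is diffeomorphic to $\R^d$ if the graph has no semi-directed cycles, or if it has no bidirected edges. When both are present we have only the parameterization by an open set in Theorem~\ref{thm:main}. The fibres used in Theorem~\ref{thm:vi} need not then be affine, and we do not know whether the model is always contractible.

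For an arbitrary list of conditional independences, Proposition~\ref{prop:test} gives the only possible dimension of a smooth model and a way to prove singularity. It does not give a combinatorial classification, and that problem remains open.

\appendix
\section*{Appendix: Technical proofs}

\begin{proof}[Proof of Lemma~\ref{lem:moral}]
Suppose that a walk from $Y$ to $Z$ is connecting given $C$. A non-collider section other than the first or last has a directed edge leaving it on one side. Following the walk in that direction, we meet only undirected edges and forward directed edges until we reach a collider section or an endpoint. So the whole walk lies in $A$.

List the vertices on the non-collider sections in order; none is in $C$. Two consecutive entries are either joined by an edge of the walk or have a run of collider sections between them. Successive sections in such a run are joined by bidirected edges. The run therefore lies in one district $D$, and both entries belong to $K_A(D)$. In either case the entries are equal or adjacent in $H_A$. This gives a path from $Y$ to $Z$ in $H_A$ that avoids $C$.

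Conversely, take such a path. Each of its edges is either an edge of $\G$ or joins two members of some $K_A(D)$. Replace an edge of the second kind by a walk that enters $D$ with an arrowhead, moves within $D$ along undirected and bidirected edges, and leaves along an edge with an arrowhead in $D$. All inner sections of this replacement are colliders. We obtain a walk from $Y$ to $Z$ in $\G_A$ whose non-collider sections consist of vertices of the original path, and so avoid $C$.

Among all walks from $Y$ to $Z$ in $\G_A$ whose non-collider sections avoid $C$, choose one with the fewest collider sections that miss $C$. Suppose that it has such a section $\rho$, and take $z\in\rho$. As $z\in A$, there is a path $\gamma$ of undirected and forward directed edges from $z$ to $Y\cup Z\cup C$. Stop it at its first vertex in that set.

If $\gamma$ ends in $C$, insert $\gamma$ followed by its reverse at $z$. The section at the turning point is a collider that meets $C$. Any other new sections, including those that contain parts of $\rho$, are non-colliders that avoid $C$. If $\gamma$ ends in $Y$, replace the part of the walk before $z$ by the reverse of $\gamma$. All the new sections are then non-colliders that avoid $C$. The case of $Z$ is symmetric. Each case contradicts minimality, so the chosen walk is connecting.
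\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:nested}]
All the arguments are by induction on $|C|$, and the case $|C|\le1$ is trivial.

We first show that a product of nested kernels $r_D$, one for each district of $\G_C$, is nested. We may assume that there are several districts, so only (N2) needs proof. Sum out the vertices of $C\setminus A$ in reverse topological order. The vertex being removed has no children among those that remain. By (N2) for the factors, it occurs only in the factor for its own district. The margin on $A$ is thus a product of nested kernels for the sets $A\cap D$. Each of these is a product of nested kernels for the districts of $\G_{A\cap D}$, and together these are the districts of $\G_A$. By induction the margin is nested. Taking $A=\varnothing$ also shows that the original product is a kernel.

(a) For (N2), the margin of $r\nu_v$ on $A$ is a margin of $r$ if $v\notin A$. Otherwise it is a margin of $r$ multiplied by $\nu_v$, which is nested by induction. For (N1), suppose that $\G_C$ has several districts, and let $D$ be the one containing $v$. Write $r$ as a product of nested kernels for the districts of $\G_{C\setminus\{v\}}$. These are the other districts of $\G_C$ and the districts of $\G_{D\setminus\{v\}}$. By the previous paragraph, the factors of the second kind multiply to a nested kernel for $D\setminus\{v\}$. Its product with $\nu_v$ is nested for $D$ by induction.

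(b) Let the two kernels be $r$ and $r'$. For (N2), their margins on $A$ are equal if $v\notin A$. Otherwise these margins are nested kernels for $A$ that agree on $A\setminus\{v\}$, and induction applies. For (N1), choose a topological ordering with $v$ last. By the product formula for the factors, $r$ and $r'$ have the same factor for every district except the district $D$ containing $v$, and $r_D$ and $r'_D$ have the same margin on $D\setminus\{v\}$. An affine combination of $r$ and $r'$ is therefore the product of the common factors with the same affine combination of $r_D$ and $r_D'$. The latter is positive, and so is nested by induction.
\end{proof}

\section*{References}
{\small
\begin{list}{}{\leftmargin1.5em\itemindent-1.5em\itemsep0pt}
\item Andersson, S. A., Madigan, D. and Perlman, M. D. (2001). Alternative Markov properties for chain graphs. \emph{Scand. J. Stat.} \textbf{28} 33--85.
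\item Asmussen, S. and Edwards, D. (1983). Collapsibility and response variables in contingency tables. \emph{Biometrika} \textbf{70} 567--578.
\item Barndorff-Nielsen, O. (1978). \emph{Information and Exponential Families in Statistical Theory}. Wiley, Chichester.
\item Bergsma, W. P. and Rudas, T. (2002). Marginal models for categorical data. \emph{Ann. Statist.} \textbf{30} 140--159.
\item Drton, M. (2009). Discrete chain graph models. \emph{Bernoulli} \textbf{15} 736--753.
\item Evans, R. J. (2015). Smoothness of marginal log-linear parameterizations. \emph{Electron. J. Stat.} \textbf{9} 475--491.
\item Evans, R. J. (2018). Margins of discrete Bayesian networks. \emph{Ann. Statist.} \textbf{46} 2623--2656.
\item Evans, R. J. and Richardson, T. S. (2010). Maximum likelihood fitting of acyclic directed mixed graphs to binary data. In \emph{Proc. 26th Conf. on Uncertainty in Artificial Intelligence} 177--184.
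\item Evans, R. J. and Richardson, T. S. (2013). Marginal log-linear parameters for graphical Markov models. \emph{J. R. Stat. Soc. Ser. B} \textbf{75} 743--768.
\item Evans, R. J. and Richardson, T. S. (2014). Markovian acyclic directed mixed graphs for discrete data. \emph{Ann. Statist.} \textbf{42} 1452--1482.
\item Evans, R. J. and Richardson, T. S. (2019). Smooth, identifiable supermodels of discrete DAG models with latent variables. \emph{Bernoulli} \textbf{25} 848--876.
\item Frydenberg, M. (1990). The chain graph Markov property. \emph{Scand. J. Stat.} \textbf{17} 333--353.
\item Hu, Z. and Evans, R. J. (2020). Faster algorithms for Markov equivalence. arXiv:2007.02310.
\item Lauritzen, S. L. (1996). \emph{Graphical Models}. Oxford Univ. Press.
\item Lauritzen, S. and Sadeghi, K. (2018). Unifying Markov properties for graphical models. \emph{Ann. Statist.} \textbf{46} 2251--2278.
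\item Meek, C. and Sadeghi, K. (2026). Characterizing and identifying separable graphical models. arXiv:2607.01057.
\item Nicolussi, F. and Colombi, R. (2017). Type II chain graph models for categorical data: A smooth subclass. \emph{Bernoulli} \textbf{23} 863--883.
\item Richardson, T. (2003). Markov properties for acyclic directed mixed graphs. \emph{Scand. J. Stat.} \textbf{30} 145--157.
\item Rudas, T., Bergsma, W. P. and N\'emeth, R. (2010). Marginal log-linear parameterization of conditional independence models. \emph{Biometrika} \textbf{97} 1006--1012.
\item Sadeghi, K. (2016). Marginalization and conditioning for LWF chain graphs. \emph{Ann. Statist.} \textbf{44} 1792--1816.
\item Shpitser, I., Evans, R. J., Richardson, T. S. and Robins, J. M. (2013). Sparse nested Markov models with log-linear parameters. arXiv:1309.6863.
\item Spirtes, P. (1995). Directed cyclic graphical representations of feedback models. In \emph{Proc. 11th Conf. on Uncertainty in Artificial Intelligence} 491--498.
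\end{list}}

\end{document}
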